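\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Riem}{\mathbf{Riem}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Symmetries and curvature rigidity of distributional thin wall geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a vector field to preserve the metric, or the distributional Riemann, Ricci or Einstein tensor, of a non-null thin shell in four or more dimensions. No symmetry is assumed. When the jump of the extrinsic curvature is non-degenerate, as it is for every domain wall, we prove without using field equations that the Riemann tensor fixes the induced metric and the extrinsic curvatures of both sides up to one constant scale. In an analytic Einstein bulk, every curvature collineation then agrees on the shell with a homothety of the spacetime. For domain walls in such a bulk we decide exactly when the symmetries of the curvature are the Killing symmetries of the wall, a property found by Pantoja and Sanoja in three examples. It holds for the Ricci tensor of every wall between Ricci-flat regions, while the energy-momentum tensor always admits the whole conformal algebra of the wall. Finally, we construct flat walls in spacetimes without Killing vectors, for which no symmetry of the wall is a symmetry of the Riemann tensor.
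\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,\mathbf{g})$ be a spacetime and $\mathbf{T}$ a tensor field built from its metric. A vector field $\mathbf{V}$ generates a symmetry of $\mathbf{T}$ if
\begin{equation}
\Lie_{\mathbf{V}}\mathbf{T}=0 .\label{sym}
\end{equation}
For $\mathbf{T}=\mathbf{g}$, $\mathbf{V}$ is a Killing vector. When $\mathbf{T}$ is the Riemann tensor of type $(1,3)$, or the covariant Ricci, Einstein or energy-momentum tensor, $\mathbf{V}$ is called a curvature, Ricci, Einstein or matter collineation, respectively \cite{katzin,carot}. Whether collineations other than Killing vectors exist depends on how much of the metric is encoded in the curvature. For smooth four-dimensional spacetimes, a sufficiently generic Riemann tensor determines the metric up to a constant factor, and its collineations are homotheties \cite{collinson,hall}.

Suppose now that $\mathbf{g}$ is continuous but its normal derivative jumps across a hypersurface $\Sigma$. The curvature is then a distribution with a Dirac term on $\Sigma$ \cite{israel,geroch,mars}, and it may vanish on a whole side of $\Sigma$, so the smooth theory does not apply. How much of the geometry does such a curvature encode, and what are its symmetries?

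Killing vectors of distributional pp-waves were studied in \cite{aichelburg}, and matchings that preserve given symmetries in \cite{vera}. Pantoja and Sanoja \cite{ps} gave (\ref{sym}) a distributional meaning and examined three plane symmetric domain walls in four dimensions. In each case they identified the symmetries of the Ricci and Einstein tensors with the Killing vectors of the metric induced on the wall. For their asymmetric wall, two of these are not Killing vectors of the spacetime. Calles and Pantoja \cite{calles} later extended the definition to $C^1$ generators and found the conformal isometries and curvature collineations of an impulsive plane wave. Both collineation analyses concern particular metrics, and we know of no general result.

In this paper we treat arbitrary non-null shells and $C^1$ generators. The main result is a rigidity theorem (Result \ref{rigidity}). If the jump of the extrinsic curvature is non-degenerate, a map that preserves the distributional Riemann tensor must rescale by a constant the induced metric and the extrinsic curvature of each side separately. Thus the Riemann tensor detects the way in which each side bends, although its Dirac term contains only the jump. From this we obtain the collineations of domain walls in Einstein spacetimes (Result \ref{walls}) and the exact range of validity of the property found in \cite{ps}.

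Section \ref{frame} collects the geometry of a shell and reduces (\ref{sym}) to classical equations. Section \ref{shell} treats general shells and section \ref{nondeg} proves the rigidity theorem. Domain walls, including those of \cite{ps}, are the subject of section \ref{wall}. In section \ref{flat} we construct flat walls with no ambient symmetry, and we close with a discussion of the results and their limits.

\section{Mathematical framework}\label{frame}

Let $\Sigma$ be a connected manifold of dimension $n\geq3$, with local coordinates $y^a$. We take $\M$ to be a Gaussian neighborhood of $\Sigma$, that is, an open subset of $\mathbb{R}\times\Sigma$ that meets each line $\mathbb{R}\times\{y\}$ in an interval containing $0$, with
\begin{equation}
\mathbf{g}=\epsilon\,\bd x\,\bd x+h_x,\qquad h_x=h_{ab}(x,y)\,\bd y^a\bd y^b,\qquad \epsilon=\pm1 .\label{gauss}
\end{equation}
Juxtaposition denotes the tensor product, and the signature is arbitrary. The family $h_x$ is continuous, and it is smooth up to $\Sigma=\{x=0\}$ on each half $\M^\pm=\{\pm x>0\}$. If it is real analytic up to $\Sigma$ on each half, we call $\mathbf{g}$ \emph{piecewise analytic}. The necessary conditions derived below hold in any larger spacetime containing $\M$.

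The induced metric, the two extrinsic curvatures, their jump and their mean are
\begin{equation}
h=h_0,\qquad K^\pm=\tfrac12\partial_xh_x\big|_{x=0^\pm},\qquad B=K^+-K^-,\qquad \bar K=\tfrac12(K^++K^-).
\end{equation}
We assume that $B\neq0$ on a dense subset of $\Sigma$. Latin indices are moved with $h$, whose connection and curvature are denoted by $D$ and $r$. We write $B^\sharp$ for the endomorphism $B^a{}_b$ and $b$ for its trace.

With $K=\frac12\partial_xh_x$, the non-zero Christoffel symbols with an index $x$ are $\Gamma^x_{ab}=-\epsilon K_{ab}$ and $\Gamma^a_{xb}=K^a{}_b$. They give the standard expression \cite{israel,mars}
\begin{equation}
\Riem=\Theta^+\Riem^++\Theta^-\Riem^-+\delta_0\,\mathbf{H},\qquad
H^x{}_{axb}=-\epsilon B_{ab},\qquad H^a{}_{xbx}=-B^a{}_b .\label{H}
\end{equation}
Here $\Theta^\pm$ are the characteristic functions of $\M^\pm$ and $\delta_0=\delta(x)$. The components of $\mathbf{H}$ not obtained from these by antisymmetry in the last two indices vanish. The coefficients of $\delta_0$ in $\Ric$ and in the Einstein tensor $\mathbf{G}$ are, respectively,
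\begin{equation}
-(\epsilon B+b\,\bd x\,\bd x)\qquad\text{and}\qquad S=\epsilon(b\,h-B).\label{sing}
\end{equation}
Both are non-zero wherever $B$ is. On $\Sigma$, the regular parts obey the Gauss and Codazzi equations
\begin{equation}
R^\pm_{abcd}=r_{abcd}-\tfrac{\epsilon}{2}(K^\pm\wedge K^\pm)_{abcd},\qquad
R^{\pm x}{}_{abc}=-\epsilon(D_bK^\pm_{ca}-D_cK^\pm_{ba}),\label{GC}
\end{equation}
where $(P\wedge Q)_{abcd}=P_{ac}Q_{bd}+Q_{ac}P_{bd}-P_{ad}Q_{bc}-Q_{ad}P_{bc}$.

We say that the bulk is \emph{Einstein} if $\mathbf{G}^\pm=-\Lambda_\pm\mathbf{g}$ with constants $\Lambda_\pm$. Matter collineations will refer to this case and to the energy-momentum tensor $\delta_0S/8\pi$ of the shell. On each side, the Einstein equations consist of the constraints
\begin{equation}
r-\epsilon\left((\tr K)^2-K_{ab}K^{ab}\right)=2\Lambda,\qquad D^aK_{ab}=D_b\tr K\label{constr}
\end{equation}
and the evolution equation
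\begin{equation}
\partial_xK_{ab}=\epsilon\Big(r_{ab}-\frac{2\Lambda}{n-1}h_{ab}\Big)-(\tr K)K_{ab}+2K_{ac}K^c{}_b ,\label{evol}
\end{equation}
written on the surfaces of constant $x$.

Next, let
\begin{equation}
\mathbf{T}=\Theta^+\mathbf{T}^++\Theta^-\mathbf{T}^-+\delta_0\,\mathbf{A},
\end{equation}
where $\mathbf{T}^\pm$ are smooth up to $\Sigma$, and $\mathbf{A}$ is smooth on $\Sigma$ and non-zero on a dense subset. Since $\mathbf{T}$ is a measure, its Lie derivative along a $C^1$ field is defined \cite{ps,calles}. In a chart it reads
\begin{equation}
\Lie_{\mathbf{V}}\mathbf{T}=\partial_\mu(V^\mu\mathbf{T})-(\partial_\mu V^\mu)\mathbf{T}+\partial V*\mathbf{T},
\end{equation}
where $\partial V*\mathbf{T}$ stands for the usual algebraic terms, one for each index. On $\Sigma$ define
\begin{equation}
v^a=V^a,\qquad \lambda=\partial_xV^x,\qquad w^a=\partial_xV^a .
\end{equation}
Pairing with a test tensor $\mathbf{U}$, using the coordinate measure, and integrating by parts, we find
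\begin{equation}
\Lie_{\mathbf{V}}\mathbf{T}[\mathbf{U}]=\sum_\pm\int_{\M^\pm}\Lie_{\mathbf{V}}\mathbf{T}^\pm\cdot\mathbf{U}
+\int_\Sigma\Big(V^x(\mathbf{T}^+-\mathbf{T}^-)\cdot\mathbf{U}-V^x\mathbf{A}\cdot\partial_x\mathbf{U}
+(v^a\partial_a\mathbf{A}+\partial V*\mathbf{A}-\lambda\mathbf{A})\cdot\mathbf{U}\Big).
\end{equation}
Take first $\mathbf{U}$ supported away from $\Sigma$, then $\mathbf{U}$ vanishing on $\Sigma$ with arbitrary $\partial_x\mathbf{U}$, and finally a general $\mathbf{U}$. It follows that $\Lie_{\mathbf{V}}\mathbf{T}=0$ if and only if
\begin{equation}
\Lie_{\mathbf{V}}\mathbf{T}^\pm=0\ \text{ on }\M^\pm,\qquad V^x|_\Sigma=0,\qquad
v^a\partial_a\mathbf{A}+\partial V*\mathbf{A}=\lambda\mathbf{A}.\label{criterion}
\end{equation}

We shall also use the fact that distributional Killing and conformal Killing vectors of a smooth metric are smooth, in any signature and in dimension at least three. Indeed, for real non-zero covectors $\xi$ and $\zeta$, the tensor $\xi\zeta+\zeta\xi$ has rank one or two, so it is not a multiple of the metric. Both operators therefore have injective symbol. Composing them with their adjoints in an auxiliary Riemannian metric gives elliptic operators, and elliptic regularity applies.

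\section{A thin shell with arbitrary surface stresses}\label{shell}

We begin with the Killing vectors of (\ref{gauss}). Here $\mathbf{V}$ need only be locally integrable, since $\mathbf{g}$ is locally Lipschitz and $g\,\partial V$ can be defined as $\partial(gV)-(\partial g)V$. On $\M^\pm$ a Killing vector is smooth and satisfies
\begin{equation}
\partial_xV^x=0,\qquad h_{ab}\,\partial_xV^b+\epsilon\,\partial_aV^x=0,\qquad \Lie_{V^a\partial_a}h_x+V^x\partial_xh_x=0 .\label{kill}
\end{equation}
Integrating the first two equations in $x$ shows that $\mathbf{V}$ is smooth up to $\Sigma$ from each side. If $J$ is the jump of the one-form $\mathbf{g}(\mathbf{V},\cdot)$, the Dirac term of $\Lie_{\mathbf{V}}\mathbf{g}$ is $\delta_0(\bd x\,J+J\,\bd x)$, so $J=0$. The third equation gives $\Lie_vh+2V^xK^\pm=0$ on $\Sigma$, whence $V^xB=0$ and $V^x|_\Sigma=0$. Returning to (\ref{kill}), we see that the Killing vectors are exactly the fields
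\begin{equation}
\mathbf{V}=v^a(y)\,\partial_a\qquad\text{with}\qquad \Lie_vh_x=0\ \text{ for all }x.\label{killsol}
\end{equation}
In particular, they are smooth and they preserve $h$, $K^+$ and $K^-$.

We turn to the last equation of (\ref{criterion}), noting that $\partial_aV^x=0$ on $\Sigma$. For $\mathbf{A}=P_{ab}\,\bd y^a\bd y^b+\alpha\,\bd x\,\bd x$, its $ab$, $xa$ and $xx$ components are $\Lie_vP=\lambda P$, $P_{ab}w^b=0$ and $v(\alpha)+2\lambda\alpha=\lambda\alpha$. By (\ref{sing}), the conditions for the Ricci tensor are
\begin{equation}
\Lie_vB=\lambda B,\qquad v(b)=-\lambda b,\qquad B_{ab}w^b=0,\label{RC}
\end{equation}
and those for the Einstein and energy-momentum tensors are
\begin{equation}
\Lie_vS=\lambda S,\qquad S_{ab}w^b=0.\label{EC}
\end{equation}

For $\mathbf{A}=\mathbf{H}$, the component ${}^a{}_{bxc}$ reads $\epsilon w^aB_{bc}=0$, so $w=0$. The matrix $\partial V$ is then block diagonal, and only the components listed in (\ref{H}) give further equations. Together with $w=0$, they are
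\begin{equation}
w=0,\qquad \Lie_vB=\lambda B,\qquad \Lie_vB^\sharp=-\lambda B^\sharp.\label{CC}
\end{equation}
We have thus obtained the following.

\begin{result}\label{general}
A $C^1$ vector field is a Ricci, Einstein (or matter), or curvature collineation of (\ref{gauss}) if and only if it is tangent to $\Sigma$, it preserves the corresponding tensor on $\M^+$ and $\M^-$, and it satisfies (\ref{RC}), (\ref{EC}) or (\ref{CC}), respectively.
\end{result}

In particular, the Killing vectors (\ref{killsol}) are collineations of all these tensors.

Where a tensor vanishes on an open set, every field supported in that set preserves it. The meaningful objects are therefore the restrictions $v=\mathbf{V}|_\Sigma$. We denote by
\begin{equation}
\mathfrak{k},\qquad\mathfrak{c},\qquad\mathfrak{r},\qquad\mathfrak{e},\qquad\mathfrak{m}
\end{equation}
the spaces of restrictions of the Killing vectors and of the curvature, Ricci, Einstein and matter collineations.

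Suppose that the bulk is Ricci-flat and that $bB$ is everywhere non-degenerate. Then (\ref{RC}) implies $\Lie_v(bB)=0$. Conversely, if $\Lie_v(bB)=0$, set $\lambda=-v(b)/b$. The smooth field
\begin{equation}
\mathbf{W}=v^a(y)\,\partial_a+\lambda(y)\,x\,\partial_x\label{W}
\end{equation}
satisfies (\ref{RC}), and there is no bulk condition. Likewise, if the bulk is Einstein and $S$ is everywhere non-degenerate, (\ref{W}) extends any solution of $\Lie_vS=\lambda S$ to a matter collineation. Under these respective hypotheses,
\begin{equation}
\mathfrak{r}=\mathfrak{kill}(\Sigma,bB),\qquad \mathfrak{m}=\mathfrak{conf}(\Sigma,S),\label{intrinsic}
\end{equation}
the Killing algebra of $bB$ and the conformal algebra of $S$. Regarding a non-degenerate source as a metric is a familiar device in the smooth theory \cite{carot}. On a shell the relevant metrics are $bB$ and $S$, and in general neither is proportional to $h$.

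\section{A thin shell with a non-degenerate jump}\label{nondeg}

Call a shell \emph{non-degenerate} if $\det B^\sharp\neq0$ on a dense subset of $\Sigma$. For a timelike shell of perfect fluid with density $\rho$ and pressure $p$, (\ref{sing}) shows that the eigenvalues of $B^\sharp$ are $-8\pi\rho/(n-1)$ and $8\pi[(n-2)\rho+(n-1)p]/(n-1)$. Hence dust shells, radiation shells and domain walls are non-degenerate. No field equation is assumed in the bulk for the moment.

Let $(\M,\mathbf{g})$ be a non-degenerate shell and $(\M',\mathbf{g}')$ any other shell. Since $\mathbf{g}'$ and $-\mathbf{g}'$ have the same Riemann tensor, we may take $\epsilon'=\epsilon$. Let $\Phi:\M\to\M'$ be a $C^1$ diffeomorphism, smooth up to $\Sigma$ on each half, such that
\begin{equation}
\Phi^*\Riem'=\Riem .\label{same}
\end{equation}
The singular parts of these measures must correspond, so $\Phi(\Sigma)=\Sigma'$. We identify the two surfaces by $\Phi$ and orient $x'$ so that $\Phi$ preserves the sides. On $\Sigma$ we then have $\Phi_*\partial_x=e^\varphi\partial_{x'}+w^a\partial_a$ with $\varphi$ and $w$ smooth, and $\Phi^*\delta(x')=e^{-\varphi}\delta(x)$.

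The components ${}^x{}_{axb}$, ${}^a{}_{bxc}$ and ${}^a{}_{xbx}$ of the singular part of (\ref{same}) give, in turn,
\begin{equation}
B'=e^\varphi B,\qquad w=0,\qquad B'^\sharp=e^{-\varphi}B^\sharp ,
\end{equation}
where the index of $B'$ is raised with $h'$. Since $B_{ab}=h_{ac}B^c{}_b$ and $B^\sharp$ is invertible on a dense set, $h'=e^{2\varphi}h$. Adding the limits on $\Sigma$ of the regular parts of (\ref{same}), we have
\begin{equation}
h'=e^{2\varphi}h,\qquad B'=e^\varphi B,\qquad R'^{\pm a}{}_{bcd}=R^{\pm a}{}_{bcd},\qquad R'^{\pm x}{}_{abc}=e^\varphi R^{\pm x}{}_{abc}.\label{data}
\end{equation}
By (\ref{GC}), these are relations between the data $(h,K^\pm)$ and $(h',K'^\pm)$ alone. We now solve them in two steps.

The intrinsic curvature cancels in the jump of the Gauss equation,
\begin{equation}
R^+_{abcd}-R^-_{abcd}=-\epsilon\,(B\wedge\bar K)_{abcd}.\label{jump}
\end{equation}
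By (\ref{data}), $R'^\pm_{abcd}=e^{2\varphi}R^\pm_{abcd}$, and therefore
\begin{equation}
B\wedge E=0,\qquad E\equiv\bar K'-e^\varphi\bar K .
\end{equation}
Where $B$ is invertible, contraction with $(B^{-1})^{ac}$ gives $(n-2)E+tB=0$, with $t=(B^{-1})^{ac}E_{ac}$. A second contraction gives $(2n-2)t=0$. Since $n\geq3$, $E$ vanishes on a dense set, hence everywhere, and
\begin{equation}
K'^\pm=e^\varphi K^\pm .\label{Kscale}
\end{equation}
For a given induced metric, the jump of the Gauss equation has been used to find $\bar K$ in asymmetric brane-worlds \cite{battye,yamauchi}. The algebra is that of the classical Beez--Killing rigidity theorem for hypersurfaces \cite{kn}. In the present problem the metric is known only up to the function $\varphi$, which remains to be determined.

The connections of $h'$ and $h$ differ by $\delta^e_bD_a\varphi+\delta^e_aD_b\varphi-h_{ab}D^e\varphi$. Using (\ref{Kscale}), we find on either side
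\begin{equation}
D'_bK'^\pm_{ca}-D'_cK'^\pm_{ba}=e^\varphi\left(D_bK^\pm_{ca}-D_cK^\pm_{ba}+h_{ab}k^\pm_c-h_{ac}k^\pm_b\right),\qquad k^\pm_c\equiv K^\pm_{ce}D^e\varphi .
\end{equation}
The last relation in (\ref{data}) requires $h_{ab}k^\pm_c=h_{ac}k^\pm_b$, whose trace is $(n-1)k^\pm_c=0$. Subtracting the two sides gives $B_{ce}D^e\varphi=0$. Hence $\varphi$ is constant.

Next, let $\mathbf{V}$ be a $C^1$ curvature collineation. From (\ref{CC}) we obtain $(\Lie_vh-2\lambda h)_{ac}B^c{}_b=0$. So $\Lie_vh=2\lambda h$, and $v$ and $\lambda$ are smooth. The equations $\Lie_{\mathbf{V}}\Riem^\pm=0$ extend to $\Sigma$ by continuity. As $V^x=0$ and $w=0$ there, they imply
\begin{equation}
\Lie_vR^{\pm a}{}_{bcd}=0,\qquad \Lie_vR^{\pm x}{}_{abc}=\lambda R^{\pm x}{}_{abc},
\end{equation}
where these components are regarded as tensors on $\Sigma$.

Let $\psi_t$ be the local flow of $v$. Integrating these equations, together with those for $h$ and $B$, shows that $(\psi_t^*h,\psi_t^*K^\pm)$ satisfies (\ref{data}) with $\varphi=\int_0^t\lambda\circ\psi_s\,ds$. This function is therefore locally constant on $\Sigma$, and (\ref{Kscale}) holds. Differentiation at $t=0$ yields
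\begin{equation}
\Lie_vh=2\lambda h,\qquad \Lie_vK^\pm=\lambda K^\pm,\qquad \lambda\ \text{constant}.\label{hom}
\end{equation}

Suppose now that the bulk of both shells is Einstein. The passage from symmetries of the data to symmetries of the solution is standard \cite{kids}, and we give it in the form needed here. The data determine $\Lambda_\pm$ by (\ref{constr}). They then determine all the derivatives $h^{(j)}_\pm=\partial_x^jh_x|_{0^\pm}$ recursively by (\ref{evol}).

Let $\psi:\Sigma\to\Sigma'$ satisfy $\psi^*h'=c^2h$ and $\psi^*K'^\pm=cK^\pm$ with a constant $c>0$, and put $\Psi(x,y)=(cx,\psi(y))$. The metric $c^{-2}\Psi^*\mathbf{g}'$ is of the form (\ref{gauss}), is Einstein on each side, and has the same data as $\mathbf{g}$. Hence
\begin{equation}
\psi^*h'^{(j)}_\pm=c^{2-j}h^{(j)}_\pm\qquad\text{for all }j .\label{taylor}
\end{equation}
If both metrics are piecewise analytic, $\Psi^*\mathbf{g}'=c^2\mathbf{g}$ near $\Sigma$.

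For a solution $v$ of (\ref{hom}), apply (\ref{taylor}) to $\psi_t$ with $c=e^{\lambda t}$ and differentiate. This gives $\Lie_vh^{(j)}_\pm=(2-j)\lambda h^{(j)}_\pm$. The field (\ref{W}) satisfies
\begin{equation}
\Lie_{\mathbf{W}}\mathbf{g}-2\lambda\mathbf{g}=\Lie_vh_x+\lambda x\,\partial_xh_x-2\lambda h_x ,
\end{equation}
and all the $x$-derivatives of the right-hand side vanish at $0^\pm$. In the piecewise analytic case this expression is analytic along each normal segment, so it vanishes on $\M$. Then $\mathbf{W}$ is a homothety, and by Result \ref{general} it is a curvature collineation. This proves the following.

\begin{result}\label{rigidity}
Let $(\M,\mathbf{g})$ be a non-degenerate shell with $n\geq3$.
\begin{enumerate}
\item[(a)] For every map $\Phi$ as in (\ref{same}) there is a constant $c>0$ such that $\Phi^*h'=c^2h$ and $\Phi^*K'^\pm=cK^\pm$.
\item[(b)] Every $C^1$ curvature collineation is tangent to $\Sigma$ and satisfies $w=0$ and (\ref{hom}).
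\item[(c)] If the metrics are piecewise analytic and their bulk is Einstein, then $\Phi$ agrees to first order along $\Sigma$ with a homothety between neighborhoods of the shells. Moreover, $\mathfrak{c}$ is exactly the space of solutions of (\ref{hom}), and every curvature collineation agrees to first order along $\Sigma$ with the homothetic vector field (\ref{W}).
\end{enumerate}
\end{result}

Neither hypothesis on the shell can be dropped. The product of a non-degenerate shell with a line, with coordinate $z$, has a jump of corank one. It admits the curvature collineation $f(z)\partial_z$ for every smooth $f$, in violation of (\ref{hom}).

For $n=2$, consider
\begin{equation}
\mathbf{g}=\bd x\,\bd x-(1-\kappa x\Theta^+)^2\,\bd t\,\bd t+(1+\kappa x\Theta^-)^2\,\bd z\,\bd z ,\qquad\kappa\neq0 .
\end{equation}
Both sides are flat and $B=-\kappa h$. Result \ref{general} does not use $n\geq3$, and it shows that $t\partial_z+z\partial_t$ is a curvature collineation. This field does not preserve $K^+=\kappa\,\bd t\,\bd t$.

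\section{A domain wall embedded in Einstein spacetimes}\label{wall}

A domain wall is a timelike shell ($\epsilon=1$) in an Einstein bulk with $B=-\kappa h$, where $\kappa\neq0$ is constant. Its tension is $(n-1)\kappa/8\pi$. The extrinsic curvatures have a common trace-free part $\tau$,
\begin{equation}
K^\pm=\tau+m_\pm h,\qquad m_--m_+=\kappa ,
\end{equation}
and $\tau=0$ for a reflection symmetric wall. The constraints (\ref{constr}) read
\begin{equation}
r+\tau_{ab}\tau^{ab}=2\Lambda_\pm+n(n-1)m_\pm^2,\qquad D^a\tau_{ab}=(n-1)D_bm_\pm .\label{wallconstr}
\end{equation}
The difference of the two scalar equations shows that $m_++m_-$ is constant. Hence $m_\pm$ are constant and $\tau$ is divergence-free. Define
\begin{equation}
\mathfrak{i}=\mathfrak{kill}(\Sigma,h),\qquad \mathfrak{s}=\{v\in\mathfrak{i}:\ \Lie_v\tau=0\}.
\end{equation}

Since $B^\sharp$ is a non-zero constant multiple of the identity, (\ref{CC}) forces $\lambda=0$. Result \ref{rigidity} then gives $\mathfrak{c}\subseteq\mathfrak{s}$. In the piecewise analytic case it also shows that every element of $\mathfrak{s}$ extends to a Killing vector. Furthermore, $bB=n\kappa^2h$ and $S=-(n-1)\kappa h$. By (\ref{intrinsic}), $\mathfrak{m}=\mathfrak{conf}(\Sigma,h)$, and for $\Lambda_+=\Lambda_-=0$ we have $\mathfrak{r}=\mathfrak{i}$ and $\mathfrak{e}=\mathfrak{m}$.

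Suppose instead that one of the constants, say $\Lambda_+$, is non-zero. A Ricci or Einstein collineation is then a Killing vector on $\M^+$ that is tangent to $\Sigma$. By (\ref{kill}) it has the form (\ref{killsol}) for $x\geq0$, so $\lambda=0$, $w=0$ and $v\in\mathfrak{s}$. Both (\ref{RC}) and (\ref{EC}) then hold, and the bulk conditions for the two tensors are the same. If also $\Lambda_-\neq0$, the field is a Killing vector on both halves, and hence on $\M$. Since curvature collineations are Ricci collineations, by contraction, we arrive at the following classification.

\begin{result}\label{walls}
For every domain wall with $n\geq3$,
\begin{equation}
\mathfrak{k}\subseteq\mathfrak{c}\subseteq\mathfrak{s}\subseteq\mathfrak{i},\qquad \mathfrak{m}=\mathfrak{conf}(\Sigma,h).
\end{equation}
\begin{enumerate}
\item[(a)] If $\Lambda_+=\Lambda_-=0$, then $\mathfrak{r}=\mathfrak{i}$ and $\mathfrak{e}=\mathfrak{conf}(\Sigma,h)$.
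\item[(b)] Otherwise $\mathfrak{c}\subseteq\mathfrak{r}=\mathfrak{e}\subseteq\mathfrak{s}$. If $\Lambda_+\Lambda_-\neq0$, the curvature, Ricci and Einstein collineations are exactly the Killing vectors of $\mathbf{g}$.
\item[(c)] If $\mathbf{g}$ is piecewise analytic, then $\mathfrak{k}=\mathfrak{c}=\mathfrak{s}$.
\end{enumerate}
\end{result}

For piecewise analytic walls this settles when the collineations are the Killing symmetries of the wall. We have $\mathfrak{c}=\mathfrak{i}$ if and only if every Killing vector of $h$ preserves $\tau$. We have $\mathfrak{r}=\mathfrak{i}$ if and only if either this condition holds or both sides are Ricci-flat. Finally, $\mathfrak{m}=\mathfrak{i}$ if and only if every conformal Killing vector of $h$ is a Killing vector.

A non-zero $\tau$ also limits the number of symmetries. Take a point where $\tau\neq0$. Being trace-free, $\tau$ is not a multiple of $h$ there, so some non-null vector $e$ is not an eigenvector. Thus $\tau e=\alpha e+z_0$ with $0\neq z_0\perp e$. For $z\perp e$, the commutator of $\tau$ with the skew endomorphism $e^az_b-z^ae_b$, viewed as a bilinear form on $e^\perp$, is $\pm(z_az_{0b}+z_{0a}z_b)$. This vanishes only for $z=0$. The centralizer of $\tau$ in the orthogonal algebra therefore has codimension at least $n-1$. A Killing vector is fixed by its value and its derivative at one point, so
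\begin{equation}
\tau\not\equiv0\quad\Longrightarrow\quad\dim\mathfrak{s}\leq n+\tfrac12n(n-1)-(n-1)=\tfrac12n(n-1)+1 .\label{gap}
\end{equation}

Let us apply these results to the three walls of \cite{ps}, for which $n=3$. Two of them are given there with a normal coordinate $\xi$ related to ours by $x=\mathrm{sgn}(\xi)(1-e^{-\beta|\xi|})/\beta$. This change is $C^1$, is smooth on each side and has unit derivative at the wall. It takes $C^1$ fields tangent to $\Sigma$ to fields of the same kind and leaves (\ref{criterion}) unchanged.

The first wall is $h_x=(1-\beta|x|)^2h$ with $h$ a de Sitter metric and $\Lambda_\pm=0$. The second is $h_x=e^{-2\beta|x|}h$ with $h$ flat and $\Lambda_\pm=-3\beta^2$. Both have $\tau=0$. The third has $\Lambda_\pm=0$ and
\begin{equation}
h_x=\begin{cases}-(1-\beta x)^2\,\bd t\,\bd t+\bd y\,\bd y+\bd z\,\bd z,&x\geq0,\\[2pt]
-(1+\beta x)^{-2/3}\,\bd t\,\bd t+(1+\beta x)^{4/3}(\bd y\,\bd y+\bd z\,\bd z),&x\leq0,\end{cases}
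\end{equation}
so that $\kappa=2\beta/3$ and $\tau^a{}_b=\frac{\beta}{3}\,\mathrm{diag}(-2,1,1)$. Here $\mathfrak{s}$ is spanned by the translations and the rotation, and (\ref{gap}) is saturated. All three walls are simply connected and conformally flat. Result \ref{walls} gives the following dimensions, to which we add the walls of the next section.

\begin{center}
\begin{tabular}{lccccc}
\hline
wall ($n=3$)&$\ \mathfrak{k}\ $&$\ \mathfrak{c}\ $&$\ \mathfrak{r}\ $&$\ \mathfrak{e}\ $&$\ \mathfrak{m}\ $\\
\hline
de Sitter wall of \cite{ps}&6&6&6&10&10\\
wall in anti-de Sitter space of \cite{ps}&6&6&6&6&10\\
asymmetric wall of \cite{ps}&4&4&6&10&10\\
section \ref{flat}, $\Lambda_+=\Lambda_-=0$&0&0&6&10&10\\
section \ref{flat}, any other $\Lambda_\pm$&0&0&0&0&10\\
\hline
\end{tabular}
\end{center}

The conclusion of \cite{ps} is thus confirmed for fields that preserve both $\Ric$ and $\mathbf{G}$, provided that fields vanishing on the wall are factored out. It does not hold for $\mathbf{G}$ alone. For instance, $t\partial_t+y\partial_y+z\partial_z+2x\partial_x$ preserves the Einstein tensor of the asymmetric wall.

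The two boosts found in \cite{ps} preserve $\Ric$ but not $\Riem$. Nor can they arise as smooth limits of curvature collineations of a thick wall, however it is chosen. Indeed, let ${}^\gamma\Riem\to\Riem$ as distributions, and let curvature collineations ${}^\gamma\mathbf{V}$ converge to $\mathbf{V}$ locally uniformly with all their derivatives. The pairing of distributions with test fields is jointly sequentially continuous, so $\Lie_{\mathbf{V}}\Riem=0$ and $\mathbf{V}|_\Sigma\in\mathfrak{s}$.

\section{A flat domain wall without ambient symmetries}\label{flat}

Let $\Sigma=\mathbb{R}^n$, with coordinates $(u,s,z^1,\dots,z^{n-2})$ and the Minkowski metric
\begin{equation}
h=-\bd u\,\bd s-\bd s\,\bd u+\sum_i\bd z^i\bd z^i .
\end{equation}
Take $\tau=\tau_0+\tau_2$, where
\begin{eqnarray}
\tau_0&=&-c_0(\bd u\,\bd s+\bd s\,\bd u)+\sum_ic_i\,\bd z^i\bd z^i,\qquad c_i=i\alpha,\quad c_0=-\tfrac14(n-1)(n-2)\alpha,\quad\alpha>0,\\
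\tau_2&=&uz^1(\bd u\,\bd z^1+\bd z^1\bd u)+\Big(us+\sum_i(z^i)^2\Big)\bd u\,\bd u .
\end{eqnarray}
In the basis $(\partial_s,\partial_{z^i},\partial_u)$, the endomorphism $\tau_0$ is diagonal and $\tau_2$ is strictly triangular. Hence
\begin{equation}
\tr\tau=2c_0+\sum_ic_i=0,\qquad \tau_{ab}\tau^{ab}=2c_0^2+\sum_ic_i^2\equiv N,
\end{equation}
and the constant $N$ can be given any positive value. The only component of the divergence that does not vanish term by term is
\begin{equation}
D^a\tau_{au}=-\partial_s\tau_{uu}+\partial_{z^1}\tau_{z^1u}=-u+u=0 .
\end{equation}
Given any $\Lambda_\pm$, choose $N>\max(0,2\Lambda_+,2\Lambda_-)$ and
\begin{equation}
m_\pm=\mp\sqrt{\frac{N-2\Lambda_\pm}{n(n-1)}} .
\end{equation}
Then (\ref{wallconstr}) holds, and $\kappa=m_--m_+>0$.

We now use the Cauchy--Kovalevskaya theorem in the form proved in \cite{dahia} (Lemmas 1 and 2). In any signature, analytic data $(h,K)$ satisfying (\ref{constr}) determine, near each point of $\Sigma$, a unique analytic metric of the form (\ref{gauss}) with these data and with $\mathbf{G}=-\Lambda\mathbf{g}$. By uniqueness, the local solutions fit together near $\Sigma$. Joining the half $x\geq0$ of the solution for $(h,K^+)$ to the half $x\leq0$ of the solution for $(h,K^-)$, we obtain a piecewise analytic domain wall of positive tension.

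It remains to find $\mathfrak{s}$. Write a Killing vector of $h$ as $v=L+a$, with $L$ linear and $a$ constant. The coefficients of the three terms in
\begin{equation}
\Lie_v\tau=\Lie_L\tau_0+\Lie_a\tau_2+\Lie_L\tau_2
\end{equation}
are homogeneous polynomials of degrees $0$, $1$ and $2$. For $v\in\mathfrak{s}$ they must vanish separately.

The $uu$ component of the second term is the derivative along $a$ of the non-degenerate quadratic form $us+\sum_i(z^i)^2$, so $a=0$. The first term vanishes when $L$ commutes with $\tau_0$, whose eigenspaces are the $(u,s)$ plane and the individual $z^i$ axes. This leaves $L=k(u\partial_u-s\partial_s)$. The third term is then $2k\tau_2$, so $k=0$. Thus $\mathfrak{s}=0$, and Result \ref{walls} yields the following.

\begin{result}\label{example}
For every $n\geq3$ and every pair $\Lambda_\pm$ there is a piecewise analytic domain wall of positive tension whose induced metric is Minkowski's, such that $\mathbf{g}$ has no non-zero Killing vector and every curvature collineation vanishes on the wall. If $\Lambda_+=\Lambda_-=0$, then $\mathfrak{r}$ is the full Poincar\'e algebra of the wall. Otherwise $\mathfrak{r}=\mathfrak{e}=0$.
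\end{result}

The same construction shows that Result \ref{rigidity}(a) has no analogue for the Ricci tensor. For $\Lambda_\pm=0$, the walls built from $\tau_0$ and from $\tau_0+\tau_2$ have the same Ricci tensor $\kappa\,\delta_0(h+n\,\bd x\,\bd x)$ in Gaussian coordinates. They are not homothetic, since the first is invariant under translations and the second has no Killing vector.

\section{Summary and Discussion}

We have reduced the collineation equations of a non-null thin shell to the classical ones in the bulk and to explicit equations on the shell. For a non-degenerate shell in four or more dimensions, the distributional Riemann tensor determines $h$, $K^+$ and $K^-$ up to a constant scale. Its Dirac term fixes the conformal class of $h$, the Gauss equation fixes the mean extrinsic curvature, and the Codazzi equation makes the scale constant.

For piecewise analytic domain walls, the curvature collineations therefore restrict to exactly the same fields as the Killing vectors of the spacetime. The Ricci tensor has further symmetries on the wall only if both sides are Ricci-flat and some Killing vector of $h$ fails to preserve $\tau$. This is the mechanism behind the two additional collineations found in \cite{ps}. The walls of section \ref{flat} show that the discrepancy can be as large as the whole isometry algebra of the wall.

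Two cases are not settled here. We have not treated null shells, for which (\ref{criterion}) remains valid but (\ref{gauss}) is not available. For a smooth non-analytic bulk, we have shown that the elements of $\mathfrak{s}$ extend to fields that satisfy Killing's equation to infinite order at the wall. Whether they extend to exact Killing vectors is a unique continuation problem across a timelike hypersurface, of the kind studied in \cite{ik}. This affects only part (c) of Results \ref{rigidity} and \ref{walls} and the criteria deduced from it.

\end{document}
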